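\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Cuspidal characters and orbital integrals]{A block matrix computation bounds cuspidal characters of $\GL_n(F)$ by orbital integrals}
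\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aizenbud, Gourevitch, Kazhdan and Sayag. Over a non-Archimedean local field $F$ of any characteristic, the character of an irreducible cuspidal representation of $\GL_n(F)$ is dominated by a logarithmic factor times the orbital integral of the absolute value of a matrix coefficient.

The proof uses Schur orthogonality, the Cartan decomposition and a computation with $2\times 2$ block matrices. It also shows that the logarithmic factor can be taken of degree $n-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field, with no restriction on its characteristic. Let $O_F$ be its ring of integers, $\varpi$ a uniformizer, and $\val$ the valuation with $\val(\varpi)=1$. Put $G:=\GL_n(F)$ and $K:=\GL_n(O_F)$. Let $Z$ be the center of $G$, and put $G^{ad}:=G/Z$.

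\subsection{Orbital integrals}
Our normalizations are those of \cite{AGKSa}.
\begin{itemize}
\item For a square matrix $x$ with eigenvalues $\lambda_i$, let $\Delta(x):=\prod_{i<j}(\lambda_i-\lambda_j)^2$. This is a polynomial with integer coefficients in the entries of $x$.
\item Let $G^{rss}:=\{x\in G\mid \Delta(x)\neq 0\}$. The centralizer $G_x$ of $x\in G^{rss}$ is a torus.
\item The Haar measures $\mu_G$, $\mu_Z$ and $\mu_{G_x}$ give volume $1$ to maximal compact subgroups. Quotients of these groups carry the quotient measures.
\item The orbital integral of a locally constant function $\phi\geq 0$ on $G$ is
$$\Omega(\phi)(x):=\int_{G/G_x}\phi(gxg^{-1})\,dg,\qquad x\in G^{rss}.$$
\end{itemize}

\subsection{Main result}
The character $\chi_\rho$ of an irreducible smooth representation $\rho$ of $G$ is defined by $\langle\chi_\rho,\eta\mu_G\rangle=\operatorname{tr}\rho(\eta\mu_G)$ for $\eta\in C_c^\infty(G)$. For $x\in G^{rss}$ put
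$$ov_{G^{rss}}(x):=\max\Bigl(\max_{i,j}\bigl(-\val(x_{ij})\bigr),\ \val(\det x),\ \val(\Delta(x))\Bigr).$$

\begin{introtheorem}[{\S\ref{sec:main}, cf. \cite[Theorem A]{AGKSa}}]\label{thm:main}
Suppose that $\rho$ is an irreducible cuspidal representation of $G$ and that $m$ is a matrix coefficient of $\rho$ with $m(1)\neq0$. For a suitable integer $c>0$, the polynomial $\alpha^{\rho,m}(t):=c(1+t)^{n-1}\in\mathbb N[t]$ satisfies
$$|\langle\chi_\rho,\eta\mu_G\rangle|\leq\int_{G^{rss}}\alpha^{\rho,m}(ov_{G^{rss}}(x))\,\Omega(|m|)(x)\,|\eta(x)|\,d\mu_G(x)$$
for all $\eta\in C_c^\infty(G)$. The inequality is strict unless its right hand side is $0$.
\end{introtheorem}

\begin{remark*}
The support of $\eta$ may meet the complement of $G^{rss}$, and the integral takes values in $[0,\infty]$. In \cite{AGKSa} the degree of the polynomial is not specified. The inequality is written there as a strict one, and the case $\eta=0$ shows that it has to be read with the exception made above.
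\end{remark*}

\subsection{Background and motivation}
In characteristic $0$ this bound is due to Harish-Chandra \cite[page 102]{HC70}, who used it to show that cuspidal characters are locally integrable. Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKSa} extended it to $\GL_n$ in every characteristic. Their theorem is an input to the proof of local integrability of cuspidal characters of $\GL_n(\mathbb F_\ell((t)))$, see \cite{AGKSb,AAGKS}.

The later paper \cite{AGKSe} treats tempered representations of more general groups. It deduces $L^t_{loc}$ properties of the character from those of truncated orbital integrals, and relies on the effective results of \cite{AGKSc,AGKSd}. Our aim is different: we keep the statement of \cite{AGKSa} and derive it from textbook facts.

\subsection{Idea of the proof}
The argument is organized around the following objects.

\begin{definition}
$ $
\begin{itemize}
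\item For a matrix $X$ of any shape, $\val(X):=\min_{i,j}\val(X_{ij})$.
\item For $g\in G$, $\sigma(g):=-\val(g)-\val(g^{-1})$. It depends only on the class of $g$ in $G^{ad}$.
\item $\cB_R:=\{g\in G^{ad}\mid\sigma(g)\leq R\}$.
\item For $m\in C^\infty(G)$, $g\in G^{ad}$ and $x\in G$,
$$\Phi_m(g,x):=\int_K m(gkxk^{-1}g^{-1})\,dk.$$
\end{itemize}
\end{definition}

By Schur orthogonality, $\chi_\rho$ is proportional to $\int_{G^{ad}}\Phi_m(g,\cdot)\,dg$, where the integral is understood in the weak sense. It therefore suffices to bound $\int_{G^{ad}}|\Phi_m(g,x)|\,dg$ for $x\in G^{rss}$. This takes two ingredients. The first confines $g$ to a ball.

\begin{introtheorem}[\S\ref{sec:van}]\label{thm:van}
Let $m$ be a matrix coefficient of an irreducible cuspidal representation of $G$. There is an integer $c_{van}>0$ such that for any
\begin{itemize}
\item $x\in G^{rss}$, and
\item $g\in G^{ad}$ with $\sigma(g)>c_{van}(1+ov_{G^{rss}}(x))$
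\end{itemize}
we have $\Phi_m(g,x)=0$.
\end{introtheorem}

The second compares an integral over a ball with the orbital integral.

\begin{introtheorem}[\S\ref{sec:ball}]\label{thm:ball}
For any
\begin{itemize}
\item locally constant function $\phi\geq0$ on $G$,
\item $x\in G^{rss}$, and
\item integer $R\geq0$
\end{itemize}
we have
$$\int_{\cB_R}\phi(gxg^{-1})\,dg\leq n(4nR+1)^{n-1}\,\Omega(\phi)(x).$$
\end{introtheorem}

Theorem \ref{thm:ball} holds because the entries of a matrix bound its eigenvalues.

\subsubsection{Idea of the proof of Theorem \ref{thm:van}}
\begin{enumerate}
\item We may take $g$ diagonal, with entries ordered by size. If $\sigma(g)$ is large, there is a large gap between two consecutive entries. Cut all matrices into $2\times2$ blocks at this gap, and let $U$ be the corresponding upper unipotent group.
\item The gap has two effects. The lower left block of $z=gkxk^{-1}g^{-1}$ is very small, and $gKg^{-1}$ contains a large compact subgroup $U_N$ of $U$. We average over $U_N$ first.
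\item\label{it:erase} Since $m$ is locally constant, this average is unchanged when we erase the lower left block of $z$.
\item Conjugation by $U_N$ now moves only the upper right block, by an affine map whose determinant is controlled by $\Delta(x)$. It therefore sweeps out all of the support of $m$ in a coset of $U$, and the average is $0$ by cuspidality.
\end{enumerate}

\subsection{Comparison to the earlier proofs}
The outline of the proof is Harish-Chandra's. The integral formula for the character, the insertion of an average over $K$, its vanishing outside a ball, and the comparison with the orbital integral all come from \cite[Theorems 9, 10, 20 and pages 101--102]{HC70}. Theorems \ref{thm:van} and \ref{thm:ball} play the roles of \cite[Theorem C]{AGKSa} and \cite[Theorem D]{AGKSa} respectively. The simplification lies in their proofs.

To obtain the vanishing, \cite{AGKSa} conjugates $x$ to an elliptic element of a standard Levi subgroup, bounds the support of $g\mapsto m(gxg^{-1})$ modulo the center of that subgroup, and runs an induction over standard tori. In positive characteristic there can be infinitely many conjugacy classes of maximal tori. Uniformity over them is obtained from Kottwitz's norms on varieties \cite[\S18]{Kot}, the norm descent property of several maps, and a comparison of norms on a variety of commuting pairs. This occupies \cite[\S\S4, 5, 7--9]{AGKSa}, and it is replaced here by \S\ref{sec:van}. Our parabolic subgroup is determined by $g$ alone, and the centralizer of $x$ does not enter the proof of Theorem \ref{thm:van}. The question of uniformity over tori thus never arises.

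What makes this possible is step (\ref{it:erase}) above, which we have not seen used for this purpose. The steps around it are classical. Choosing a parabolic subgroup from a gap in the Cartan decomposition is the usual way to bound the support of a cuspidal matrix coefficient, see e.g.\ \cite[\S3]{AGKSc}. Trading conjugation by $U$ for translation by $U$ is a device of Harish-Chandra, also used in \cite[\S9]{AGKSa}. A related explicit cancellation result, based on a commutator estimate, is \cite[Theorem 5.24.1]{CMI}.

In Theorem \ref{thm:ball}, the reduction to the volume of a ball in $G_x/Z$ is that of \cite[\S6]{AGKSa}; see also \cite[Theorem C]{AGKSe}. We bound this volume by counting valuations of eigenvalues, and the resulting factor is independent of $x$.

Step (\ref{it:erase}) has a cost: $c_{van}$ depends on the scale at which $m$ is locally constant, while the stabilization radius in \cite{AGKSa} depends only on the support of $m$. This is harmless for Theorem \ref{thm:main}, where the polynomial may depend on $m$. We do not treat the Lie algebra variant \cite[Theorem A$'$]{AGKSa}.

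\subsection{Structure of the paper}
In \S\ref{sec:conv} we set up notation and list the standard facts that we use.

In \S\ref{sec:van} we carry out the block matrix computation and deduce Theorem \ref{thm:van}.

In \S\ref{sec:ball} we bound volumes in tori and obtain Theorem \ref{thm:ball}.

In \S\ref{sec:main} we combine the two to get Theorem \ref{thm:main}.

\section{Conventions and standard facts}\label{sec:conv}

\subsection{Conventions}
\begin{enumerate}
\item We write $\fg:=\Mat_{n\times n}(F)$, regard $G$ as an open subset of $\fg$, and put $\Ad(g)y:=gyg^{-1}$.
\item A matrix $X$ is \emph{integral} if $\val(X)\geq0$. We extend $\val$ to an algebraic closure $\bar F$.
\item We have $\val(XY)\geq\val(X)+\val(Y)$. Hence $\val$ and $\sigma$ are invariant under left and right multiplication by $K$, and $\sigma(g_1^{-1}g_2)\leq\sigma(g_1)+\sigma(g_2)$.
\item For a subspace $0\neq W\subsetneq F^n$ we put
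$$\fp_W:=\{y\in\fg\mid yW\subset W\},\qquad \fu_W:=\{Y\in\fg\mid YF^n\subset W,\ YW=0\}.$$
The map $Y\mapsto1+Y$ is an isomorphism from the additive group $\fu_W$ onto the unipotent radical of the parabolic subgroup $G\cap\fp_W$.
\item Integrals over vector spaces are taken with respect to Haar measures.
\end{enumerate}

\subsection{Standard facts}
Let $(\rho,V)$ be an irreducible cuspidal representation of $G$ with contragredient $\widetilde V$. Its matrix coefficients are the functions $m_{v,\varphi}(g):=\varphi(\rho(g)v)$ with $v\in V$ and $\varphi\in\widetilde V$. The following hold in every characteristic, see e.g.\ \cite[\S\S IV.3, V.5.1, VI.2]{Ren}.
\begin{enumerate}[(F1)]
\item (Cartan decomposition.) Every $g\in G$ lies in $KaK$ for some $a=\operatorname{diag}(\varpi^{l_1},\dots,\varpi^{l_n})$ with $l_1\leq\dots\leq l_n$. Then $\sigma(g)=l_n-l_1$.
\item (Cuspidality.) The representation $\rho$ is admissible and has a central character $\omega$. Each matrix coefficient $m$ is locally constant and compactly supported modulo $Z$. It satisfies $\int_Um(yu)\,du=0$ for all $y\in G$ and all unipotent radicals $U$ of proper parabolic subgroups.
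\item (Schur orthogonality.) There is $d(\rho)>0$ such that for all $v,v'\in V$ and $\varphi,\varphi'\in\widetilde V$,
$$d(\rho)\int_{G^{ad}}m_{v',\varphi}(g)\,m_{v,\varphi'}(g^{-1})\,dg=\varphi(v)\,\varphi'(v').$$
\end{enumerate}
Fact (F3) is usually stated for unitary $\rho$. This is no restriction: the identity is unaffected by twisting $\rho$ with a character of $G$, and some twist is unitary.

\section{Vanishing of the average over $K$ - Proof of Theorem \ref{thm:van}}\label{sec:van}

We isolate the properties of $m$ that the computation uses.

\begin{definition}\label{def:good}
Let $r\geq1$ be an integer. We call a function $h:\fg\to\mathbb C$ \emph{$r$-good} if
\begin{enumerate}[(a)]
\item $h$ vanishes on non-integral matrices,
\item $h(y)=h(y')$ whenever $\val(y-y')\geq r$, and
\item $\int_{\fu_W}h(y+Y)\,dY=0$ for every subspace $0\neq W\subsetneq F^n$ and every $y\in\fp_W$.
\end{enumerate}
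\end{definition}

Functions with property (c) are called \emph{tr\`es cuspidales} in \cite{Wal}. If $h$ is $r$-good, then so is $h\circ\Ad(k)$ for each $k\in K$.

\subsection{The block matrix computation}
Given $0<p<n$, we write matrices in block form with diagonal blocks of sizes $p$ and $n-p$. For $X\in\Mat_{p\times(n-p)}(F)$ and an integer $N\geq0$ put
$$u_X:=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad U_N:=\{u_X\mid\val(X)\geq-N\}.$$
Then $U_N$ is a compact group. Its Haar probability measure $du$ is proportional to $dX$.

\begin{lemma}\label{lem:block}
For any
\begin{itemize}
\item $r$-good function $h$,
\item integer $N\geq0$, and
\item integral matrix $z=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with $\val(\Delta(z))\leq N$ and $\val(C)\geq r+2N$
\end{itemize}
we have
$$\int_{U_N}h(\Ad(u)z)\,du=0.$$
\end{lemma}

\begin{proof}
Put $z_0:=\begin{pmatrix}A&B\\0&D\end{pmatrix}$. Define a linear operator $L$ on $\Mat_{p\times(n-p)}(F)$ and a function $H$ on the same space by
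$$L(X):=XD-AX,\qquad H(X):=h(\Ad(u_X)z_0)=h\begin{pmatrix}A&B+L(X)\\0&D\end{pmatrix}.$$
\begin{enumerate}[Step 1.]
\item If $\val(X)\geq-N$ then $h(\Ad(u_X)z)=H(X)$.\\
Indeed, $\val(u_X^{\pm1})\geq-N$, so $\val(\Ad(u_X)(z-z_0))\geq\val(C)-2N\geq r$. Now apply property (b).

\item $L$ is invertible, and $\varpi^NL^{-1}$ preserves integrality.\\
The integral matrices $z$ and $z_0$ are congruent modulo $\varpi^{N+1}$, hence so are $\Delta(z)$ and $\Delta(z_0)$. Thus $\val(\Delta(z_0))\leq N$. The eigenvalues of $L$ are the differences between an eigenvalue of $D$ and an eigenvalue of $A$, one for each pair. Therefore
$$\Delta(z_0)=\Delta(A)\,\Delta(D)\,\det(L)^2.$$
The matrix of $L$ in the standard basis is integral, and $\Delta(A),\Delta(D)\in O_F$. So $0\leq\val(\det L)\leq N$, and the claim follows from Cramer's rule.

\item The integral vanishes.\\
If $H(X)\neq0$ then $B+L(X)$ is integral by property (a). Then $L(X)$ is integral, and $\val(X)\geq-N$ by Step 2. Using Step 1 and then substituting $Y=B+L(X)$, we get
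$$\int_{\val(X)\geq-N}h(\Ad(u_X)z)\,dX=\int H(X)\,dX=|\det L|^{-1}\int h\begin{pmatrix}A&Y\\0&D\end{pmatrix}dY.$$
The last two integrals are over all of $\Mat_{p\times(n-p)}(F)$, and the last one is $0$ by property (c).\qedhere
\end{enumerate}
\end{proof}

\subsection{Vanishing for good functions}

\begin{prop}\label{prop:good}
For any
\begin{itemize}
\item $r$-good function $h$,
\item integer $N\geq0$,
\item $x\in\fg$ with $\val(x)\geq-N$ and $\val(\Delta(x))\leq N$, and
\item $g\in G$ with $\sigma(g)>(n-1)(r+3N)$
\end{itemize}
we have
$$\int_Kh(\Ad(gk)x)\,dk=0.$$
\end{prop}

\begin{proof}
Write $g=k_1ak_2$ with $k_1,k_2\in K$ and $a$ as in (F1). After replacing $h$ by $h\circ\Ad(k_1)$ and absorbing $k_2$ into $k$, we may assume that $g=a$. Since $l_n-l_1>(n-1)(r+3N)$, there is $0<p<n$ with $l_{p+1}-l_p>r+3N$. We use the block form given by this $p$.

The map $\Ad(a)$ multiplies the $(i,j)$ entry by $\varpi^{l_i-l_j}$. Consequently:
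\begin{enumerate}[(i)]
\item $a^{-1}U_Na\subset K$;
\item every element of $\mathcal O:=\Ad(aK)x$ has lower left block of valuation at least $r+2N$.
\end{enumerate}
By (i), the set $\mathcal O$ is stable under $\Ad(U_N)$. Also by (i), we may substitute $k\mapsto(a^{-1}ua)k$ and average over $u\in U_N$, which gives
$$\int_Kh(\Ad(ak)x)\,dk=\int_KI(\Ad(ak)x)\,dk,\qquad\text{where }I(z):=\int_{U_N}h(\Ad(u)z)\,du.$$
It remains to see that $I(z)=0$ for every $z\in\mathcal O$. This is clear if $h$ vanishes on $\Ad(U_N)z$. Otherwise, by property (a), there is an integral matrix $z'\in\Ad(U_N)z\subset\mathcal O$. In view of (ii) and the equality $\Delta(z')=\Delta(x)$, Lemma \ref{lem:block} applies to $z'$. Hence $I(z)=I(z')=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
All that is left is to rescale by the center.
\begin{enumerate}[Step 1.]
\item Construction of a good function.\\
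Let $G':=\{y\in G\mid0\leq\val(\det y)<n\}$. By (F2), the set $S:=\supp(m)\cap G'$ is compact and open in $G$, hence also in $\fg$. Choose an integer $s\geq0$ such that $\varpi^sS$ consists of integral matrices. Define $h$ on $\fg$ by
$$h(\varpi^sy):=\begin{cases}m(y)&\text{if }y\in G',\\0&\text{otherwise.}\end{cases}$$
Then $h$ has property (a). Since $h\in C_c^\infty(\fg)$, it has property (b) for some $r\geq1$.

To check (c), let $y\in\fp_W$. The determinant is constant on $y+\fu_W$. If $y\notin G'$, then $h$ vanishes on $\varpi^s(y+\fu_W)$. If $y\in G'$, then left multiplication by $y$ is a linear automorphism of $\fu_W$, and $y+\fu_W=y(1+\fu_W)\subset G'$. In this case the integral of $h$ over $\varpi^s(y+\fu_W)$ is proportional to $\int_{\fu_W}m(y(1+Y))\,dY$, which is $0$ by (F2). Thus $h$ is $r$-good, and $r,s$ depend only on $m$.

\item Rescaling of $x$.\\
Let $x\in G^{rss}$ and $\nu:=ov_{G^{rss}}(x)$. We have
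$$-n\nu\leq n\val(x)\leq\val(\det x)\leq\nu.$$
So $\nu\geq0$, and the integer $j:=\lfloor\val(\det x)/n\rfloor$ satisfies $|j|\leq\nu$. Put $x':=\varpi^{s-j}x$. All conjugates of $\varpi^{-j}x$ lie in $G'$, and therefore
$$\Phi_m(g,x)=\omega(\varpi)^j\int_Kh(\Ad(gk)x')\,dk.$$
Put $N:=2n^2(s+\nu)$. As $\Delta$ is homogeneous of degree $n(n-1)$, we have
$$\val(x')\geq-2\nu\geq-N,\qquad\val(\Delta(x'))\leq n(n-1)(s+\nu)+\nu\leq N.$$
By Proposition \ref{prop:good}, $\Phi_m(g,x)=0$ whenever $\sigma(g)>(n-1)(r+6n^2(s+\nu))$. So we can take $c_{van}:=n(r+6n^2(s+1))$.\qed
\end{enumerate}

\section{Bound on the integral over a ball - Proof of Theorem \ref{thm:ball}}\label{sec:ball}

\begin{lemma}\label{lem:vol}
For any $x\in G^{rss}$ and any integer $R\geq0$, the volume of $(G_x/Z)\cap\cB_R$ in $G_x/Z$ is at most $n(2nR+1)^{n-1}$.
\end{lemma}

\begin{proof}
We have $G_x=F[x]^\times\cong E_1^\times\times\dots\times E_b^\times$, where $b\leq n$ and each $E_i\subset\bar F$ is generated over $F$ by an eigenvalue of $x$. In particular $\val(E_i^\times)=\frac1{e_i}\mathbb Z$ with $e_i\leq n$. The maximal compact subgroup $G_x^0$ of $G_x$ is the kernel of $t\mapsto(\val(t_1),\dots,\val(t_b))$. Its image in $G_x/Z$ has volume $\mu_{G_x}(G_x^0)/\mu_Z(G_x^0\cap Z)=1$.

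Each component $t_i$ of $t\in G_x$ is an eigenvalue of the matrix $t$. Taking valuations in $tv=t_iv$ and $t^{-1}v=t_i^{-1}v$ for an eigenvector $v\in\bar F^n$, we get
$$\val(t)\leq\val(t_i)\leq-\val(t^{-1}).$$
Hence $|\val(t_i)-\val(t_1)|\leq\sigma(t)$ for all $i$.

Every element of $(G_x/Z)\cap\cB_R$ has a representative $t$ with $0\leq\val(t_1)<1$. There are at most $n$ choices for $\val(t_1)$, and then at most $2nR+1$ choices for each of the other $\val(t_i)$. So $(G_x/Z)\cap\cB_R$ is covered by at most $n(2nR+1)^{b-1}$ translates of the image of $G_x^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
For $g\in G$ let $T_g:=\{t\in G_x/Z\mid gt\in\cB_R\}$. Integrating first over $G_x/Z$ gives
$$\int_{\cB_R}\phi(\Ad(g)x)\,dg=\int_{G/G_x}\phi(\Ad(g)x)\,\vol(T_g)\,dg.$$
For $t,t'\in T_g$ we have $\sigma(t^{-1}t')\leq\sigma(gt)+\sigma(gt')\leq2R$. Thus $T_g$ lies in a translate of $(G_x/Z)\cap\cB_{2R}$, and $\vol(T_g)\leq n(4nR+1)^{n-1}$ by Lemma \ref{lem:vol}.
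\end{proof}

\section{Bound on the character - Proof of Theorem \ref{thm:main}}\label{sec:main}

We first derive Harish-Chandra's formula in the form that we need.

\begin{lemma}[{cf. \cite[Theorem 9]{HC70}}]\label{lem:char}
For any matrix coefficient $m$ of $\rho$ and any $\eta\in C_c^\infty(G)$ we have
$$m(1)\langle\chi_\rho,\eta\mu_G\rangle=d(\rho)\int_{G^{ad}}\left(\int_G\eta(x)\,\Phi_m(g,x)\,dx\right)dg.$$
\end{lemma}

\begin{proof}
Let $m=m_{v,\varphi}$. By admissibility, $\rho(\eta\mu_G)=\sum_i\varphi_i(\cdot)v_i$ for finitely many $v_i\in V$ and $\varphi_i\in\widetilde V$. Hence
$$J(g):=\int_G\eta(x)\,m(\Ad(g)x)\,dx=\varphi\bigl(\rho(g)\rho(\eta\mu_G)\rho(g^{-1})v\bigr)=\sum_im_{v_i,\varphi}(g)\,m_{v,\varphi_i}(g^{-1}).$$
By (F2) we have $J\in C_c^\infty(G^{ad})$, and by (F3)
$$d(\rho)\int_{G^{ad}}J(g)\,dg=\varphi(v)\sum_i\varphi_i(v_i)=m(1)\langle\chi_\rho,\eta\mu_G\rangle.$$
The integral on the left does not change if $J(g)$ is replaced by $\int_KJ(gk)\,dk$. Since $K$ and $\supp(\eta)$ are compact, this average equals $\int_G\eta(x)\Phi_m(g,x)\,dx$.
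\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in G^{rss}$ and put $R:=c_{van}(1+ov_{G^{rss}}(x))\geq1$. We apply in turn Theorem \ref{thm:van}, the right $K$-invariance of $\cB_R$, and Theorem \ref{thm:ball}:
\begin{equation}\label{eq:bound}
\begin{aligned}
\int_{G^{ad}}|\Phi_m(g,x)|\,dg&\leq\int_K\int_{\cB_R}|m(\Ad(gk)x)|\,dg\,dk\\
&=\int_{\cB_R}|m(\Ad(g)x)|\,dg\leq n(5nR)^{n-1}\,\Omega(|m|)(x).
\end{aligned}
\end{equation}
The set $G\smallsetminus G^{rss}$ has measure $0$, being the zero set of a non-zero polynomial. So Lemma \ref{lem:char}, Tonelli's theorem and \eqref{eq:bound} give
\begin{align*}
|\langle\chi_\rho,\eta\mu_G\rangle|&\leq\frac{d(\rho)}{|m(1)|}\int_{G^{rss}}|\eta(x)|\left(\int_{G^{ad}}|\Phi_m(g,x)|\,dg\right)dx\\
&\leq c_0\int_{G^{rss}}(1+ov_{G^{rss}}(x))^{n-1}\,\Omega(|m|)(x)\,|\eta(x)|\,dx,
\end{align*}
where $c_0:=n(5nc_{van})^{n-1}d(\rho)/|m(1)|$. Any integer $c>c_0$ gives the theorem, including the assertion on strictness.
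\end{proof}

\end{document}
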